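\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,cite,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}

\newcommand\N{\mathbb{N}}
\newcommand\eps{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A short proof of the exponential improvement for diagonal Ramsey}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Campos, Griffiths, Morris and Sahasrabudhe showed that the diagonal Ramsey number $R(k)$ is at most $(4-\eps)^k$ for some $\eps > 0$ and all large $k$. We give a two-page proof of their theorem, in the form
$$R(k) \le 3.99^k.$$
It uses only the Erd\H{o}s--Szekeres bound, convexity and one linear recursion. Another half page recovers their bound for off-diagonal Ramsey numbers.
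\end{abstract}

\maketitle

\section{Introduction}

Write $R(k,\ell)$ for the least $n$ such that, however the edges of $K_n$ are coloured red and blue, there is a red $K_k$ or a blue $K_\ell$, and set $R(k) = R(k,k)$. These numbers exist by the theorem of Ramsey~\cite{R30}. In 1935, Erd\H{o}s and Szekeres~\cite{ESz} showed that
\begin{equation}\label{eq:ESz}
R(k,\ell) \le \binom{k+\ell}{\ell} \le z^{-k}(1-z)^{-\ell}
\end{equation}
for all $k,\ell \in \N$ and $0 < z < 1$, where the second inequality is just the binomial theorem. In particular $R(k) \le 4^k$, while Erd\H{o}s~\cite{E47} proved that $R(k) \ge 2^{k/2}$. Thomason~\cite{T88}, Conlon~\cite{C09} and Sah~\cite{S23} improved the upper bound by sub-exponential factors, but the base~$4$ stood until 2023, when Campos, Griffiths, Morris and Sahasrabudhe~\cite{CGMS} lowered it to $4 - 2^{-7}$.

Two lines of work have followed. Gupta, Ndiaye, Norin and Wei~\cite{GNNW} recast the algorithm of~\cite{CGMS} as an induction, and reached the base $3.8$. Their argument is very short when $\ell < 0.69k$, but on the diagonal it retains the big blue steps and degree regularisation of~\cite{CGMS}, and takes improved off-diagonal bounds as input. Computer-assisted developments of this method include those of Lu and Wang~\cite{LW} and of Chen, Fan and Wang~\cite{CFW}, the latter with base $3.4451$. In the other line, Balister, Bollob\'as, Campos, Griffiths, Hurley, Morris, Sahasrabudhe and Tiba~\cite{Multi} found a proof that works for any number of colours, and which is the simplest earlier proof that we know. It regularises the colouring, and then analyses a book algorithm driven by a geometric lemma, which is proved using tensor powers and a specially chosen entire function. See~\cite{Morris,Wig} for expositions.

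The purpose of this paper is to give a much simpler proof of the main theorem of~\cite{CGMS}.

\begin{theorem}\label{thm:diagonal}
If\/ $k \in \N$ is sufficiently large, then
$$R(k) \le 3.99^k.$$
\end{theorem}

The only result from Ramsey theory that we use is~\eqref{eq:ESz}. There is no algorithm to analyse, and we need no big blue steps, regularisation, geometric lemma or prior off-diagonal improvement. The same lemmas also give the off-diagonal bound of~\cite[Theorems~1.2 and~14.1]{CGMS}, with a polynomial in place of the error factor $e^{o(k)}$.

\begin{theorem}\label{thm:off}
If\/ $k \in \N$ is sufficiently large and\/ $1 \le \ell \le k$, then
$$R(k,\ell) \le k^7 e^{-\ell/400} \binom{k+\ell}{\ell}.$$
\end{theorem}

Our argument is best compared with the proof of~\eqref{eq:ESz}. Let $N_R(v)$ and $N_B(v)$ denote the red and blue neighbourhoods of a vertex $v$. Given sets of vertices $X$ and $Y$ and a chosen vertex $v \in X$, we will always write
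$$X_R = N_R(v) \cap X, \qquad X_B = N_B(v) \cap X \qquad \text{and} \qquad Y_R = N_R(v) \cap Y.$$
Erd\H{o}s and Szekeres apply induction to the identity $|X| = |X_R| + |X_B| + 1$. We replace $|X|$ by a potential $\Phi(X,Y)$ that counts the vertices of $X$ with weights, according to how far their red density to $Y$ exceeds a fixed number $p$. We show that $\Phi$ satisfies a similar linear inequality (Lemma~\ref{lem:recursion}), and apply induction to that.

Most of the ingredients have appeared before. The pair $(X,Y)$, the three ways of shrinking it, and the choice of $v$ by convexity come from~\cite{CGMS}. Our induction is modelled on~\cite[Section~2]{GNNW}, and the idea of tracking a power of the excess density is also from~\cite{GNNW}. Unequal exponents for $|X|$ and $|Y|$ were used in~\cite{LW}. The closest relative of $\Phi$ is the score of~\cite{CFW}, which is a maximum over weightings of $X$ and $Y$, and which likewise avoids big blue steps. Up to normalisation, $\Phi$ corresponds to keeping the weights on $Y$ constant. That score is analysed for maximal pairs and a sufficiently large exponent. Our contribution is an explicit recursion, valid for every pair with a fixed exponent, which takes a few lines to prove and already beats $4^k$ when combined with~\eqref{eq:ESz}.

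\section{An outline of the proof}\label{sec:outline}

This section is only motivation, and the proofs do not depend on it.

\subsection{Three moves in one inequality}

Having chosen $v \in X$, we can pass from $(X,Y)$ to any of the pairs
$$(X_R,Y_R), \qquad (X_B,Y_R) \qquad \text{and} \qquad (X_B,Y).$$
The first move adds $v$ to a red clique, and the other two add it to a blue clique. They correspond to the red, density-boost and (one-vertex) blue steps of~\cite{CGMS}. We never decide between them. Instead we bound $\Phi(X,Y)$ by a fixed linear combination of the potentials of all three pairs.

One should think of $\Phi(X,Y)$ as $|X| \cdot |Y|^{1/j}$ times the fourth power of an excess density, where $j$ is a constant. Replacing $Y$ by $Y_R$ then costs a factor of at most $p^{-1/j}$, which we denote by $s^4$. With only the first two moves, we would pay this factor for each red vertex and for each blue vertex. The third move leaves $Y$ intact, and mixing in a little of it lowers the price of a blue vertex from $s^4$ to $4s-3$. This is our entire gain.

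\subsection{Choosing the exponents}

When $p = 1/2$, solving the recursion leads to the bound $R(k) \le \big( 4g^{1/(j+1)} + o(1) \big)^k$, where
$$g = \bigg( \frac{4s-3}{s^4} \bigg)^j \cdot \frac{1}{1 - 2^{-j-1}} \qquad \text{and} \qquad s = 2^{1/(4j)}.$$
The first factor is the gain just described, and equals $1 - \Theta(1/j)$. The second is the loss from applying~\eqref{eq:ESz} inside $Y$, and is only $1 + O(2^{-j})$. Hence $g < 1$ for every large $j$, and the proof does not rest on a numerical accident. We take $j = 5$, and use fourth powers rather than squares, because this is enough to recover the constants of~\cite{CGMS}.

\subsection{Organisation of the paper}

We prove the recursion in Section~\ref{sec:recursion}, solve it in Section~\ref{sec:bound}, and deduce Theorem~\ref{thm:diagonal} in Section~\ref{sec:diagonal}. Theorem~\ref{thm:off} is proved in Section~\ref{sec:off}.

\section{The recursion}\label{sec:recursion}

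In this section and the next, fix a red-blue colouring of $E(K_n)$ and a number $0 < p < 1$, and set $s = p^{-1/20} > 1$. For sets of vertices $X$ and $Y$, with $Y$ non-empty, define
$$\Phi(X,Y) = |Y|^{1/5} \sum_{x \in X} \big( d(x,Y) - p \big)_+^4, \qquad \text{where} \qquad d(x,Y) = \frac{|N_R(x) \cap Y|}{|Y|}$$
and $t_+ = \max\{t,0\}$. The sets $X$ and $Y$ are allowed to intersect. The following lemma is the heart of the proof.

\begin{lemma}\label{lem:recursion}
If\/ $\Phi(X,Y) > 0$, then there is a vertex $v \in X$ such that $Y_R \ne \emptyset$ and
$$\Phi(X,Y) \le s^4 \, \Phi(X_R,Y_R) + s \, \Phi(X_B,Y_R) + 3(s-1) \, \Phi(X_B,Y) + |Y|^{1/5}.$$
\end{lemma}

We will find $v$ using a weighted form of~\cite[Observation~5.5]{CGMS}.

\begin{obs}\label{obs:vertex}
Let $\omega \colon X \to [0,\infty)$ be not identically zero, and suppose that each vertex of positive weight has a red neighbour in $Y$. Then there is $v \in X$ with $\omega(v) > 0$ and
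$$\sum_{x \in X} \omega(x) \, d(x,Y) \le \sum_{x \in X} \omega(x) \, d(x,Y_R).$$
\end{obs}

\begin{proof}
For $y \in Y$, let $f(y)$ be the total weight of $N_R(y) \cap X$. The left-hand side is the mean $\mu$ of $f$ over $Y$, and the right-hand side is the mean of $f$ over $Y_R$. Now,
$$\sum_{v \in X} \omega(v) \sum_{y \in N_R(v) \cap Y} \big( f(y) - \mu \big) = \sum_{y \in Y} f(y) \big( f(y) - \mu \big) = \sum_{y \in Y} \big( f(y) - \mu \big)^2 \ge 0,$$
so the inner sum on the left is non-negative for some $v$ with $\omega(v) > 0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:recursion}]
Set $u_x = ( d(x,Y) - p )_+$, and let $v$ be given by Observation~\ref{obs:vertex} with $\omega(x) = u_x^3$. Since $u_v > 0$, we have $|Y_R| > p|Y|$. Set $w_x = ( d(x,Y_R) - p )_+$. Subtracting $p \sum_x u_x^3$ from both sides of the inequality in the observation gives $\sum_x u_x^4 \le \sum_x u_x^3 w_x$, and so
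\begin{equation}\label{eq:tangent}
\sum_{x \in X} u_x^4 \le \sum_{x \in X} \big( 4u_x^3 w_x - 3u_x^4 \big).
\end{equation}
For any $t > 0$, the AM-GM inequality gives $4u_x^3 w_x \le 3t u_x^4 + t^{-3} w_x^4$. We use this in~\eqref{eq:tangent} with $t = s$ for $x \in X_B$, and with $t = 1$ for $x \in X_R \cup \{v\}$. Since $w_v \le 1$, we obtain
$$\sum_{x \in X} u_x^4 \le \sum_{x \in X_R} w_x^4 + s^{-3} \sum_{x \in X_B} w_x^4 + 3(s-1) \sum_{x \in X_B} u_x^4 + 1.$$
To finish, multiply by $|Y|^{1/5}$, and use $|Y|^{1/5} \le s^4 |Y_R|^{1/5}$ in the first two terms on the right.
\end{proof}

\section{Bounding the potential}\label{sec:bound}

We next use the recursion to show that a pair without large cliques has small potential. Fix $\ell \in \N$, and for $a,b \in \N$ define
$$T(a,b) = p^{-6a/5} \bigg( \frac{4s-3}{1-p} \bigg)^b \big( 1 - p^6 \big)^{-\ell/5}.$$

\begin{lemma}\label{lem:bound}
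If\/ $X \cup Y$ contains no red $K_a$, $X$ contains no blue $K_b$, and\/ $Y \ne \emptyset$ contains no blue $K_\ell$, then
$$\Phi(X,Y) \le (a+b) \, T(a,b).$$
\end{lemma}

\begin{proof}
We use induction on $a+b$. There is nothing to prove if $\Phi(X,Y) = 0$, which covers the cases $a = 1$ and $b = 1$, since then $X = \emptyset$. Otherwise, let $v$ be given by Lemma~\ref{lem:recursion}. The set $X_R \cup Y_R$ contains no red $K_{a-1}$, and $X_B$ contains no blue $K_{b-1}$, since we could add $v$ to either clique. By the induction hypothesis, it follows that
$$\Phi(X,Y) \le (a+b-1) \Big( s^4 \, T(a-1,b) + (4s-3) \, T(a,b-1) \Big) + |Y|^{1/5}.$$
The two terms in the large bracket are equal to $p \, T(a,b)$ and $(1-p) \, T(a,b)$, so their sum is $T(a,b)$. Moreover, by~\eqref{eq:ESz} with $z = p^6$, and since $4s - 3 > 1$, we have
$$|Y| < R(a,\ell) \le p^{-6a} \big( 1 - p^6 \big)^{-\ell} \le T(a,b)^5.$$
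Hence $\Phi(X,Y) \le (a+b) \, T(a,b)$.
\end{proof}

\section{The proof of Theorem~\ref{thm:diagonal}}\label{sec:diagonal}

It remains to apply Lemma~\ref{lem:bound} with both $X$ and $Y$ equal to the whole vertex set. We record the outcome in a form that serves for both theorems.

\begin{lemma}\label{lem:dense}
Let $k,\ell \in \N$, with $m = k + \ell$ larger than a suitable absolute constant, and let $0 < q \le 1/2$. If a colouring of\/ $E(K_n)$ has no red $K_k$, no blue $K_\ell$, and average blue degree at most $qn$, then
$$n \le m^5 e^{-\ell/375} (1-q)^{-k} q^{-\ell}.$$
\end{lemma}

The constant comes from the following calculation.

\begin{fact}\label{fact:g}
The function
$$g(p) = \frac{\big( 4p^{-1/20} - 3 \big)^5}{1 + p + \cdots + p^5}$$
is continuous and decreasing on $(0,1)$, and $g(1/2) < e^{-6/375}$.
\end{fact}

\begin{proof}
The numerator is positive and decreasing, and the denominator is positive and increasing. Since $2^{1/20} < 1.0353$ and $1.1412^5 < 1.936$, we have
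$$g(1/2) < 1.936 \cdot \frac{32}{63} < 0.984 = 1 - \frac{6}{375} < e^{-6/375},$$
as claimed.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
The claimed bound is at least $m^5$, so we may assume that $n \ge m$. Let $V$ be the vertex set, and set $p = 1 - q - 2/m$. The mean of $d(x,V)$ over $x \in V$ is at least $1 - q - 1/n \ge p + 1/m$. By convexity and Lemma~\ref{lem:bound}, it follows that
$$n^{6/5} m^{-4} \le \Phi(V,V) \le m \, T(k,\ell).$$
Since $T(k,\ell)^5 = p^{-6k} (1-p)^{-6\ell} g(p)^\ell$, this says that
$$n \le m^{25/6} \, g(p)^{\ell/6} \, p^{-k} (1-p)^{-\ell}.$$
As $p \ge 1/2 - 2/m$ and $m$ is large, Fact~\ref{fact:g} gives $g(p)^{1/6} \le e^{-1/375}$. Also $1 - p \ge q$, and
$$p^k \ge (1 - 4/m)^m (1-q)^k \ge e^{-5} (1-q)^k.$$
The lemma follows, because $e^5 m^{25/6} \le m^5$ when $m$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diagonal}]
Set $n = R(k) - 1$, and take a colouring of $E(K_n)$ without a monochromatic $K_k$. One of the colours, say blue, has average degree at most $n/2$. By Lemma~\ref{lem:dense} with $\ell = k$ and $q = 1/2$,
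$$R(k) - 1 \le (2k)^5 \big( 4e^{-1/375} \big)^k.$$
Since $4e^{-1/375} < 3.99$, this proves the theorem.
\end{proof}

\section{The proof of Theorem~\ref{thm:off}}\label{sec:off}

Away from the diagonal, symmetry no longer bounds the blue degrees. As in~\cite{CGMS,GNNW}, we therefore pass to a blue neighbourhood whenever there is a large one.

\begin{proof}[Proof of Theorem~\ref{thm:off}]
Fix a large $k$. It suffices to prove, by induction on $\ell \le k$, that
$$R(k,\ell) - 1 \le M_\ell := (2k+1)^6 e^{-\ell/400} \binom{k+\ell}{\ell}.$$
This is trivial for $\ell = 1$. For $2 \le \ell \le k$, set $n = R(k,\ell) - 1$ and $\gamma = \ell/(k+\ell)$, and take a colouring of $E(K_n)$ with no red $K_k$ and no blue $K_\ell$. If some vertex has at least $e^{1/400} \gamma n$ blue neighbours, then we are done, since
$$e^{1/400} \gamma n \le R(k,\ell-1) - 1 \le M_{\ell-1} = e^{1/400} \gamma M_\ell.$$
Otherwise, we set $q = \min\{ e^{1/400} \gamma, 1/2 \}$ and claim that
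\begin{equation}\label{eq:n:bound}
n \le (2k)^5 e^{-\ell/375} (1-q)^{-k} q^{-\ell}.
\end{equation}
If the average blue degree is at most $qn$, then this follows from Lemma~\ref{lem:dense}. If not, then $q = 1/2$ and the average red degree is at most $n/2$. In this case~\eqref{eq:n:bound} follows from the same lemma with the colours exchanged, since $k \ge \ell$.

Now write $q = (1+t)\gamma$, so that $0 \le t \le 1/100$ and $1 - q = (1-\gamma)(1 - t\ell/k)$. Bernoulli's inequality gives $(1 - t\ell/k)^{k/\ell} \ge 1 - t$, and hence
$$(1-q)^k q^\ell \ge (1-t^2)^\ell (1-\gamma)^k \gamma^\ell \ge \frac{e^{-\ell/6000}}{2k+1} \binom{k+\ell}{\ell}^{-1}.$$
For the last step, note that $1 - 10^{-4} \ge e^{-1/6000}$, and that $\binom{k+\ell}{\ell} (1-\gamma)^k \gamma^\ell$ is the largest of the $k + \ell + 1$ terms in the binomial expansion of $\big( (1-\gamma) + \gamma \big)^{k+\ell} = 1$. Since $\frac{1}{375} - \frac{1}{6000} = \frac{1}{400}$, substituting into~\eqref{eq:n:bound} gives $n \le M_\ell$, which completes the induction.
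\end{proof}

\end{document}
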